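\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsfonts,amsmath,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\Ci}{\operatorname{Ci}}

\title[The range of the hybrid model for $\zeta'(\rho)$]{The range of the hybrid model for $\zeta'(\rho)$,\\ with and without the Riemann Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bui, Gonek and Milinovich evaluated the moments of the partial Euler product $P_X(\rho)$, and the mean square of $\zeta'(\rho)/P_X(\rho)$, over the zeros of $\zeta(s)$ up to height $T$. They assumed the Riemann Hypothesis (RH) and $X\ll(\log T)^{2-\varepsilon}$. We prove both formulas unconditionally, the second in its analytic form, for $X\le c(\log T\log\log T)^{1/\Theta}$, where $\Theta$ is the supremum of the real parts of the zeros. For the moments of $P_X(\rho)$ the exponent $1/\Theta$ is best possible. On RH we also find the best constant $c$ for each formula; it is determined by the first zero. If the zeros below height $\sqrt X$ are omitted, then on RH the mean square formula holds for all $X=T^{o(1)}$, and it acquires an explicit correction factor when $X$ is a small power of $T$.
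\end{abstract}
\maketitle

\section{Introduction}

Let $\rho=\beta+i\gamma$ run through the non-trivial zeros of the Riemann zeta-function, with multiplicity, and let $N(T)$ count those with $0<\gamma\le T$. We write $\LL=\log T$, and $\gamma_0$ is Euler's constant. Our subject is the hybrid model for the discrete moments
\[
J_k(T)=\frac1{N(T)}\sum_{0<\gamma\le T}|\zeta'(\rho)|^{2k}.
\]

Gonek \cite{G1} showed unconditionally that the mean of $\zeta'(\rho)\zeta'(1-\rho)$ is asymptotic to $\LL^3/12$. On the Riemann Hypothesis (RH) this mean is $J_1(T)$. Hughes, Keating and O'Connell \cite{HKO} conjectured that, for $k>-3/2$,
\[
J_k(T)\sim a_k\frac{G^2(k+2)}{G(2k+3)}\LL^{k(k+2)},\qquad
a_k=\prod_p\Big(1-\frac1p\Big)^{k^2}\sum_{r\ge0}\frac{d_k(p^r)^2}{p^r},
\]
where $G$ is the Barnes function and $d_k(n)$ is the $n$-th coefficient of $\zeta(s)^k$. Kirila \cite{K} proved upper bounds of this order for positive $k$ on RH.

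Gonek, Hughes and Keating \cite{GHK} factored $\zeta(s)$, up to a small error, into a product $Z_X(s)$ over nearby zeros and the partial Euler product
\[
P_X(s)=\exp\bigg(\sum_{n\le X}\frac{\Lambda(n)}{n^s\log n}\bigg).
\]
Bui, Gonek and Milinovich \cite{BGM} used this factorization to explain the presence of $a_k$ in the conjecture. Their two main theorems state that, on RH and for $X,T\to\infty$ with $X\ll\LL^{2-\varepsilon}$,
\begin{equation}\label{old1}
\frac1{N(T)}\sum_{0<\gamma\le T}|P_X(\rho)|^{2k}=a_k(e^{\gamma_0}\log X)^{k^2}\Big(1+O\Big(\frac1{\log X}\Big)\Big)
\end{equation}
for every real $k$, and
\begin{equation}\label{old2}
\frac1{N(T)}\sum_{0<\gamma\le T}\Big|\frac{\zeta'(\rho)}{P_X(\rho)}\Big|^2\sim\frac{\LL^3}{12e^{\gamma_0}\log X}.
\end{equation}
Together these give the case $k=1$ of their conjecture that $J_k(T)$ splits into an Euler factor and a Hadamard factor.

We know of no later extension of \eqref{old1} or \eqref{old2}, although Hughes and Pearce-Crump \cite{HP} have evaluated the mean of $P_X(\rho)^k$. The closest work is that of Heap \cite{He} on integrals over $[T,2T]$. He obtained the analogue of \eqref{old1} for $X\le(\frac1{16k^2}-\varepsilon)(\LL\log\LL)^2$, and on RH for $X\le\LL^{A}$ with $A<2\sqrt{1+1/(2|k|)}$. His analogue of \eqref{old2} holds on RH for $A<\sqrt6$.

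A sum over $0<\gamma\le T$ has two features that such an integral lacks. Without RH it may sample $P_X(s)$ to the left of the critical line, and in any case it samples $P_X(s)$ at bounded heights. We show that these two features determine how long the Euler product may be.

\section{The length of the Euler product and the main results}

Let $\Theta=\sup_\rho\beta$, so that $\frac12\le\Theta\le1$ and RH is the statement $\Theta=\frac12$. Our first theorem assumes no hypothesis.

\begin{theorem}\label{T1}
Let $k\in\mathbb R$ be fixed. There is a constant $c=c(k)>0$ with the following properties, as $X,T\to\infty$.
\begin{enumerate}
\item[(i)] If $X\le c(\LL\log\LL)^{1/\Theta}$, then \eqref{old1} holds, and
\begin{equation}\label{new2}
\frac1{N(T)}\sum_{0<\gamma\le T}\frac{\zeta'(\rho)\zeta'(1-\rho)}{P_X(\rho)P_X(1-\rho)}
=\frac{\LL^3}{12e^{\gamma_0}\log X}\Big(1+O\Big(\frac1{\log X}\Big)\Big).
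\end{equation}
\item[(ii)] If $X\le c(\LL\log\LL)^2$, then \eqref{old1} holds with $P_X(\frac12+i\gamma)$ in place of $P_X(\rho)$.
\end{enumerate}
On the other hand, if $k\ne0$ and $A>1/\Theta$, then \eqref{old1} is false for $X=\LL^A$.
\end{theorem}

On RH the left-hand sides of \eqref{new2} and \eqref{old2} coincide, so Theorem \ref{T1} contains both theorems of \cite{BGM}. It also shows that, for any one $k\ne0$, the truth of \eqref{old1} in the range $X\ll\LL^{2-\varepsilon}$ for every $\varepsilon>0$ is \emph{equivalent} to RH. The trivial bound $\Theta\le1$ permits $X\le c\LL\log\LL$ in (i). The bound $\Theta\le7/8$ of the recent preprint \cite{O}, which we do not use, would permit $X\le c(\LL\log\LL)^{8/7}$.

On RH we can determine the best constant. Let $\rho_1=\frac12+i\,14.1347\ldots$ be the first zero, so that $|\rho_1|^2=200.04\ldots$.

\begin{theorem}\label{T2}
Assume RH, and fix $k\in\mathbb R$ and $\kappa>0$. The formula \eqref{old1} holds for all $X,T\to\infty$ with $X\le\kappa(\LL\log\LL)^2$ if and only if $\kappa k^2\le|\rho_1|^2$. The formula \eqref{old2} holds in this range if and only if $\kappa\le|\rho_1|^2$.
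\end{theorem}

The failure comes from the pole of $\zeta(s)$, whose effect on partial Euler products at a fixed point is familiar (see \cite{A}). Above height $\sqrt X$ this effect is negligible, and once the lower zeros are omitted we can go much further. Put
\[
\theta=\frac{\log X}{\log T},\qquad \EE=\frac1{\log X}+\exp(-\theta^{-3/4}),\qquad
Q(\theta)=(1+2\theta)^4-\tfrac43\theta^3(1+2\theta).
\]

\begin{theorem}\label{T3}
Assume RH. There is a constant $c>0$ such that, for $X,T\to\infty$ with $X\le T^c$,
\begin{equation}\label{long2}
\frac1{N(T)}\sum_{\sqrt X<\gamma\le T}\Big|\frac{\zeta'(\rho)}{P_X(\rho)}\Big|^2
=\frac{\LL^3}{12e^{\gamma_0}\log X}\big(Q(\theta)+O(\EE)\big).
\end{equation}
\end{theorem}

\begin{theorem}\label{T4}
Assume RH, and fix $k\in\mathbb R$. For a suitable $c=c(k)>0$ we have
\begin{equation}\label{long1}
\frac1{N(T)}\sum_{\sqrt X<\gamma\le T}|P_X(\rho)|^{2k}=a_k(e^{\gamma_0}\log X)^{k^2}\big(1-2k\theta+O(\EE)\big)
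\end{equation}
as $X,T\to\infty$, in each of the following cases:
\begin{enumerate}
\item[(a)] $0<k<\pi/2$ and $X\le T^c$;
\item[(b)] $-\pi/2<k<0$ and $X\le\exp(\LL^c)$;
\item[(c)] $X\le\LL^A$, where $A>2$ is fixed and $|k|(1-2/A)<\pi/2$.
\end{enumerate}
\end{theorem}

We have $a_1=1$, $Q(\theta)=1+8\theta+O(\theta^2)$ and $(1-2\theta)Q(\theta)=1+6\theta+O(\theta^2)$. Hence, for sums over $\sqrt X<\gamma\le T$ with $X$ at most a small power of $T$, the formula \eqref{old2} holds \emph{if and only if $\log X=o(\log T)$}. The same condition is necessary and sufficient for $J_1(T)$ to be asymptotic to the product of the mean squares of $P_X(\rho)$ and $\zeta'(\rho)/P_X(\rho)$.

Two questions are left open. When $\Theta>\frac12$ we have not shown that the exponent $1/\Theta$ is optimal for \eqref{new2}, whose terms need not be positive. Nor have we reached $X=T^{o(1)}$ in \eqref{long1} for every $k$; the remark at the end of Section \ref{S6} describes an obstacle.

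In Section \ref{S4} we approximate $P_X(s)^k$ by a short Dirichlet polynomial and compute its mean values unconditionally, using a formula of Heap, Li and Zhao \cite{HLZ}. The later sections treat the zeros at which the approximation fails. The division of the primes into blocks, and the use of high moments to count exceptional points, come from Soundararajan \cite{S}, Harper \cite{Ha} and Radziwi\l\l{} and Soundararajan \cite{RS}. These ideas were adapted to sums over zeros in \cite{K} and to $P_X$ in \cite{He}. Heap also suggested that majorants might be applied directly to $\log P_X$ through the explicit formula. We do this on every dyadic scale, after smoothing the cutoff at $X$ over a window that depends on the zero.

\section{Lemmas}

Implied constants, and the constant $C$, which may change from line to line, are allowed to depend on $k$ and on the other fixed parameters.

\begin{lemma}\label{mv}
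Let $G(s)=\sum_{n\le T}a(n)n^{-s}$.
\begin{enumerate}
\item[(i)] If the points $t_r\in[0,T]$ are $1/\LL$-separated, then
\[
\sum_r|G(\tfrac12+it_r)|^2\ll T\LL\sum_n|a(n)|^2/n.
\]
\item[(ii)] If $0\le\sigma\le\Re s_\rho\le1$ and $\Im s_\rho=\gamma$ for each $\rho$, then
\[
\sum_{0<\gamma\le T}|G(s_\rho)|^2\ll T\LL^3\sum_n|a(n)|^2n^{-2\sigma}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Bound $|G|^2$ at each point by its mean over a disc of radius $1/\LL$. The discs overlap $O(1)$ times in (i) and $O(\LL)$ times in (ii). Now apply the mean value theorem for Dirichlet polynomials on each vertical line.
\end{proof}

The next lemma is the calculation of \cite[Section 4]{BGM}, arranged so as not to need RH.

\begin{lemma}\label{landau}
Let $G(s)=\sum_{n\le T^{1/5}}a(n)n^{-s}$ with real $a(n)\ll n^{1/10}$. Then
\[
\sum_{0<\gamma\le T}G(\rho)G(1-\rho)=N(T)\sum_n\frac{a(n)^2}n-\frac T\pi\sum_{l,n}\frac{\Lambda(l)a(n)a(ln)}{ln}+O(T^{1/2}).
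\]
\end{lemma}

\begin{proof}
The sum is $\sum_{u,v}a(u)a(v)v^{-1}\sum_\rho(v/u)^\rho$. For integers $u<v\le T$, Gonek's form of Landau's formula \cite{G2} (see \cite[Lemma 3.1]{BGM}) gives
\[
\sum_{0<\gamma\le T}(v/u)^\rho=-\frac T{2\pi}\Lambda(v/u)+O(v\LL^2),
\]
where $\Lambda$ vanishes at non-integers. By the symmetry $\rho\mapsto1-\bar\rho$, the terms with $u>v$ contribute the complex conjugate of those with $u<v$.
\end{proof}

To state the twisted second moment, put $f_{u,w}(n)=\sum_{n_1n_2n_3=n}\mu(n_1)n_2^{-u}n_3^{-w}$, and let $b=b_{u,v,w}$ be the multiplicative function with
\[
b(p^r)=\sum_{j\ge0}\frac{f_{u,w}(p^{j+r})}{p^{j(1+v)}}\Big/\sum_{j\ge0}\frac{f_{u,w}(p^j)}{p^{j(1+v)}}.
\]
Given coefficients $a(n)$, define
\begin{align*}
H(u,v,w)&=\sum_g\sum_{(l_1,l_2)=1}\frac{a(gl_1)a(gl_2)}{gl_1l_2}\,l_1^{-v}b_{u,v,w}(l_2),\\
Z(u,v,w)&=\frac{\zeta(1+u+v)\zeta(1+v+w)}{\zeta(1+v)}H(u,v,w),
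\end{align*}
and, with $\tau=t/2\pi$,
\begin{align*}
\mathcal I_t(u,v)&=\frac{\partial}{\partial w}\Big(Z(u,v,w)+\tau^{-u-v}Z(-v,-u,w)+\tau^{-v-w}Z(u,-w,-v)\Big)\Big|_{w=0},\\
\mathcal J_t(u,v)&=\big(Z(u,v,0)+\tau^{-u-v}Z(-v,-u,0)\big)\log\tau.
\end{align*}

\begin{lemma}\label{hlz}
Let $G(s)=\sum_{n\le T^{1/5}}a(n)n^{-s}$ with $-1\le a(n)\le1$. For a small absolute constant $c_0>0$ and $|u|,|v|\le c_0/\LL$, we have
\begin{multline*}
\sum_{0<\gamma\le T}\zeta(\rho+u)\zeta(1-\rho+v)G(\rho)G(1-\rho)\\
=\frac1{2\pi}\int_0^T\big(\mathcal I_t(u,v)+\mathcal I_t(v,u)+\mathcal J_t(u,v)\big)\,dt+O(T/\LL).
\end{multline*}
\end{lemma}

\begin{proof}
Under the extra condition $a(nn')\ll|a(n)a(n')|$, this is a case of the unconditional theorem of Heap, Li and Zhao \cite[Theorem 5]{HLZ} (Theorem 2 of the arXiv version), which builds on \cite{CGG,BH}. In writing $\mathcal J_t$ we have used $b_{u,v,0}(l)=l^{-u}$. The three sequences $2+a(n)$, $2-a(n)$ and $2$, restricted to $n\le T^{1/5}$, satisfy the extra condition uniformly. The sum and the main term are quadratic forms in the coefficients, so the parallelogram law gives the result for $a(n)$.
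\end{proof}

We shall use Ingham's density estimate \cite[Theorem 9.19(B)]{T} in the form
\begin{equation}\label{ingham}
\#\{\rho:0<\gamma\le T,\ |\beta-\tfrac12|\ge\delta\}\ll T^{1-4\delta/3}\LL^5\qquad(0\le\delta\le\tfrac12).
\end{equation}
The following bound allows sparse sets of zeros to be discarded without RH. What matters is that the exponent exceeds $1$.

\begin{lemma}\label{weights}
We have $\sum_{0<\gamma\le T}|\zeta'(\rho)\zeta'(1-\rho)|^{20/19}\ll T\LL^C$.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat the zeros in a strip $\delta\le\beta-\frac12<\delta+1/\LL$, with $0\le\delta\le\frac12$. Write $\sum'$ for a sum over these zeros. The functional equation gives $\zeta'(1-\rho)\ll T^\delta|\zeta'(\rho)|$. Let $Y=T^{1/5}$ and
\[
G(s)=-\sum_{n\le Y}\Big(1-\frac nY\Big)^2\frac{\log n}{n^s}
=\frac1{2\pi i}\int_{(2)}\zeta'(s+w)\frac{2Y^w\,dw}{w(w+1)(w+2)}.
\]
Lemma \ref{mv}(ii), applied to $G^5$, gives $\sum'|G(\rho)|^{10}\ll T\LL^C$. Moving the contour to $\Re(\rho+w)=\frac12-1/\LL$, we find that
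\[
\zeta'(\rho)-G(\rho)\ll\LL Y^{-\delta}\int_{\mathbb R}\frac{|\zeta'(\frac12-1/\LL+it)|}{(1+|t-\gamma|)^3}\,dt+\frac{\LL Y^{1/2}}{\gamma^3}.
\]
The classical fourth moment bound for $\zeta$ applies to $\zeta'$ on this line with a loss of powers of $\LL$, by Cauchy's formula and the functional equation. Hence H\"older's inequality gives $\sum'|\zeta'(\rho)-G(\rho)|^4\ll T^{1-4\delta/5}\LL^C$. By \eqref{ingham} and H\"older's inequality again,
\[
{\sum}'|\zeta'(\rho)|^{40/19}\ll\LL^C\Big(T^{\frac4{19}}T^{\frac{15}{19}(1-\frac{4\delta}3)}+T^{\frac{10}{19}(1-\frac{4\delta}5)}T^{\frac9{19}(1-\frac{4\delta}3)}\Big)\ll T^{1-20\delta/19}\LL^C.
\]
Multiplying by $T^{20\delta/19}$ proves the lemma.
\end{proof}

The last two lemmas assume RH. Sums over $\gamma'$ run over all ordinates, of both signs. For an interval $I=[a,b]$ with $\frac1{10}\le a<b\le2a$, let $\langle\cdot\rangle_I$ denote the mean over $v\in I$, and put
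\[
F_v(t)=\sum_{\log n\le v}\frac{\Lambda(n)}{n^{1/2+it}\log n},\qquad
C_I(u)=\langle\Ci(v|u|)\rangle_I,\qquad \Ci(x)=-\int_x^\infty\frac{\cos y}y\,dy.
\]
We have $\Ci(x)=\log x+O(1)$ for $x\le1$, and $\Ci(x)=x^{-1}\sin x+O(x^{-2})$ for all $x>0$. Therefore
\begin{gather}
C_I(u)=\log(b|u|)+O(1)\qquad(b|u|\le1),\label{C1}\\
|C_I(u)|\le\frac1{a|u|}+O\Big(\frac1{a^2u^2}\Big),\qquad C_I(u)\ll\frac1{a(b-a)u^2},\label{C2}
\end{gather}
the last bound by partial integration in $v$. The next lemma is a form of the hybrid formula of \cite{GHK} in which the window $I$ is left free. As usual $E_1(z)=\int_z^{z+\infty}e^{-w}\,dw/w$.

\begin{lemma}\label{hybrid}
Assume RH. If $t\ge1$ is not an ordinate, then
\[
\log|\zeta(\tfrac12+it)|=\Re\langle F_v(t)\rangle_I+\sum_{\gamma'}C_I(t-\gamma')+\Re\big\langle E_1\big(v(it-\tfrac12)\big)\big\rangle_I+O(1).
\]
The term involving $E_1$ is $O(e^{b/2}/t)$.
\end{lemma}

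\begin{proof}
For $v>0$, Perron's formula gives the standard identity
\[
\sum_{\log n\le v}\frac{\Lambda(n)}{n^s}(v-\log n)=-v\frac{\zeta'}\zeta(s)-\Big(\frac{\zeta'}\zeta\Big)'(s)+\frac{e^{v(1-s)}}{(1-s)^2}-\sum_z\frac{e^{v(z-s)}}{(z-s)^2},
\]
where $z$ runs over all the zeros, trivial ones included. Subtract the case $v=a$ from the case $v=b$, divide by $b-a$, and integrate horizontally from $s=\frac12+it$ to $+\infty$. This yields
\[
\langle F_v(t)\rangle_I=\log\zeta(s)-\langle E_1(v(s-1))\rangle_I+\sum_z\langle E_1(v(s-z))\rangle_I.
\]
Take real parts and use $\Re E_1(iy)=-\Ci(|y|)$. The bound $|E_1(z)|\le e^{-\Re z}/|\Im z|$ deals with the pole and the trivial zeros.
\end{proof}

We count zeros by the explicit formula, in the manner of Goldston and Gonek \cite{GG}. Let
\[
K_0(u)=\frac{4(u-\sin u)}{u^3}=\int_{-1}^1(1-|v|)^2e^{iuv}\,dv,\qquad K(u)=\int_{1/2}^1K_0(xu)\,dx.
\]
Then $K(u)\asymp(1+u^2)^{-1}$ for real $u$. Also $K(u)=\int_{-1}^1\omega(v)e^{iuv}dv$, where $\omega$ is even, continuous and decreasing on $[0,1]$, with $\omega(0)=\log2$ and $\omega(1)=0$. Since $\int_0^\infty K_0=\pi$, we have for every $\lambda>0$
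\begin{equation}\label{dyadic}
\sum_{i\in\mathbb Z}2^{-i}\lambda K(2^{-i}\lambda u)=\frac\pi{|u|}.
\end{equation}

\begin{lemma}\label{count}
Assume RH. If $\ell\ge1/T$ and $e^{\ell/2}\le t\le T$, then
\[
\nu_\ell(t):=\sum_{\gamma'}K(\ell(t-\gamma'))\le\frac{\LL\log2}\ell+2|W_\ell(t)|+O\Big(1+\frac1\ell\Big),
\]
where $W_\ell(t)=\ell^{-1}\sum_{\log p\le\ell}\omega(\ell^{-1}\log p)\,p^{-1/2-it}\log p$.
\end{lemma}

\begin{proof}
By the Guinand--Weil formula (see \cite{GG}),
\begin{multline*}
\nu_\ell(t)=2\Re K\big(\ell(t+\tfrac i2)\big)+\frac1{2\pi}\int_{\mathbb R}K(\ell(t-u))\Big(\Re\frac{\Gamma'}\Gamma\Big(\frac14+\frac{iu}2\Big)-\log\pi\Big)du\\
-\frac2\ell\Re\sum_{\log n\le\ell}\frac{\Lambda(n)}{n^{1/2+it}}\,\omega\Big(\frac{\log n}\ell\Big).
\end{multline*}
The first term is $\ll e^{\ell/2}/(1+\ell t)\ll1$, by partial integration. The bracket in the integral is at most $\LL+\log(1+\ell|t-u|)+O(1)$, and $\int_{\mathbb R}K=2\pi\log2$. Proper prime powers contribute $O(1)$ to the last term.
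\end{proof}

\section{Mean values of a short Dirichlet polynomial}\label{S4}

\subsection{Initial setup}

This section is unconditional. From now on $X$ is large and $\theta$ is small. We put
\[
\lambda=\log X,\qquad m=1/\theta,\qquad \ell_i=2^{-i}\lambda,\qquad m_i=2^im=\LL/\ell_i.
\]
For $i\ge0$ let $\mathcal P_i$ be the set of primes with $\ell_{i+1}<\log p\le\ell_i$, and let $S_i$ be the set of integers composed of these primes. Note that $\sum_{p\in\mathcal P_i}1/p\ll1$, and that $\mathcal P_i$ is empty when $\ell_i<\log2$. We have $P_X=\prod_{i\ge0}\Pi_i$, where
\[
\Pi_i(s)=\exp\bigg(\sum_{p\in\mathcal P_i}\ \sum_{r\ge1,\ p^r\le X}\frac1{rp^{rs}}\bigg).
\]
We also set $B_i(s)=\sum_{p\in\mathcal P_i}p^{-s}$.

Write $P_X(s)^k=\sum\alpha_k(n)n^{-s}$, and let $r_p$ be the least $r$ with $p^r>X$. The function $\alpha_k$ is real and multiplicative. Comparison of the Euler factors with $(1-p^{-s})^{-k}$ shows that $|\alpha_k(n)|\le d_{|k|}(n)$, and that $\alpha_k(p^r)=d_k(p^r)$ for $r<r_p$. Splitting at $p=\sqrt X$, we see that
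\begin{equation}\label{rp}
\sum_{p\le X}p^{-3r_p/4}\ll X^{-1/4}.
\end{equation}
With $\Omega(n)$ the number of prime factors of $n$ counted with multiplicity, define
\[
D_i(s)=\sum_{\substack{n\in S_i\\ \Omega(n)\le m_i^{4/5}}}\frac{\alpha_k(n)}{n^s},\qquad D(s)=\prod_{i\ge0}D_i(s).
\]
The coefficients of $D$ are bounded by $d_{|k|}(n)$, and its length is at most
\begin{equation}\label{length}
\exp\Big(\sum_{i\ge0}\ell_im_i^{4/5}\Big)\le T^{8\theta^{1/5}}.
\end{equation}
Put $\delta_i=\exp(-m_i^{4/5}/10)$, so that $\sum_{i\ge0}\delta_i\ll\delta_0\ll\EE$.

\begin{lemma}\label{trunc}
If $\sigma=\Re s\ge0.49$ and $|B_i(s)|+\sum_{p\in\mathcal P_i}p^{-2\sigma}\ll m_i^{3/4}$, then
\[
D_i(s)=\Pi_i(s)^k(1+O(\delta_i)).
\]
\end{lemma}

\begin{proof}
For $|z|\le5/4<2^{0.49}$ we have
\[
\sum_{n\in S_i}\frac{\alpha_k(n)z^{\Omega(n)}}{n^s}=\exp\Big(kzB_i(s)+O\Big(\sum_{p\in\mathcal P_i}p^{-2\sigma}\Big)\Big)=\exp\big(O(m_i^{3/4})\big).
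\]
By Cauchy's inequality, the terms of degree greater than $m_i^{4/5}$ in $z$ contribute at most $(4/5)^{m_i^{4/5}}\exp(O(m_i^{3/4}))$ at $z=1$. The value of the whole series there is $\Pi_i(s)^k=\exp(O(m_i^{3/4}))$, and $\log(5/4)>1/10$.
\end{proof}

\begin{proposition}\label{means}
We have
\begin{equation}\label{mean1}
\frac1{N(T)}\sum_{0<\gamma\le T}D(\rho)D(1-\rho)=a_k(e^{\gamma_0}\lambda)^{k^2}\big(1-2k\theta+O(\EE)\big).
\end{equation}
When $k=-1$ we also have
\begin{equation}\label{mean2}
\frac1{N(T)}\sum_{0<\gamma\le T}\zeta'(\rho)\zeta'(1-\rho)D(\rho)D(1-\rho)=\frac{\LL^3}{12e^{\gamma_0}\lambda}\big(Q(\theta)+O(\EE)\big).
\end{equation}
\end{proposition}

\subsection{The evaluation of the first mean}

Let $M_p=\sum_{r\ge0}\alpha_k(p^r)^2p^{-r}\ge1$. By \eqref{rp} and Mertens' theorem, $\prod_{p\le X}M_p=a_k(e^{\gamma_0}\lambda)^{k^2}(1+O(1/\lambda))$. We remove the condition on $\Omega$ by Rankin's trick, weighting the excluded terms by $(5/4)^{\Omega-m_i^{4/5}}$. Since $\sum_{p\in\mathcal P_i}1/p\ll1$, this gives
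\begin{align*}
\sum_{\substack{n\in S_i\\ \Omega(n)\le m_i^{4/5}}}\frac{\alpha_k(n)^2}n&=(1+O(\delta_i))\prod_{p\in\mathcal P_i}M_p,\\
\sum_{\substack{ln\in S_i\\ \Omega(ln)\le m_i^{4/5}}}\frac{\Lambda(l)\alpha_k(n)\alpha_k(ln)}{ln}
&=\bigg(\sum_{p\in\mathcal P_i}\frac{(k+O(1/p))\log p}p+O(\ell_i\delta_i)\bigg)\prod_{p\in\mathcal P_i}M_p.
\end{align*}
Apply Lemma \ref{landau} to $D$. The first sum there factors over the blocks, and equals $a_k(e^{\gamma_0}\lambda)^{k^2}(1+O(\EE))$. In the second sum $l$ belongs to a single block. So the second sum equals the first multiplied by $k\lambda+O(1+\lambda\delta_0)$. As $T/\pi=2N(T)\LL^{-1}(1+O(1/\LL))$, we obtain \eqref{mean1}.

\subsection{The evaluation of the second mean}

Let $k=-1$, so that $|\alpha_k(n)|\le1$, and apply Lemma \ref{hlz} to $D$. The sum $H$ factors over the blocks. Without the conditions on $\Omega$ it would be an Euler product $\prod_{p\le X}H_p$.

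If $|u|,|v|,|w|\le c_1/\log p$ with $c_1$ small and absolute, then $b(p^r)\ll(1.1)^r$ and $b(p)=p^{-u}+p^{-w}-1+O(1/p)$. In this polydisc, therefore,
\[
H_p(u,v,w)=1+\frac{2-p^{-u}-p^{-v}-p^{-w}}p+O(p^{-2}).
\]
Also $H_p(0,0,0)=1-1/p+O(p^{-3r_p/4})$, because $\alpha_{-1}(p^r)=\mu(p^r)$ for $r<r_p$. The term $O(p^{-2})$ is analytic, so Schwarz's lemma shows that for $|u|,|v|,|w|\le c_0/\LL$
\[
H_p(u,v,w)=H_p(0,0,0)\exp\bigg(\frac{3-p^{-u}-p^{-v}-p^{-w}}p+O\Big(\frac{\log p}{p^2\LL}\Big)\bigg).
\]
In particular $|\prod_{p\in\mathcal P_i}H_p|\asymp1$. Rankin's trick, with the weight $(5/4)^{\Omega(gl_1)+\Omega(gl_2)-m_i^{4/5}}$, shows that the conditions on $\Omega$ change the $i$-th factor by $O(\delta_i)$. The local series converge since $(5/4)^2<2$. Mertens' estimates and partial summation now give
\[
H\Big(\frac x\LL,\frac y\LL,\frac z\LL\Big)=\frac{\phi(x)\phi(y)\phi(z)}{e^{\gamma_0}\lambda}(1+O(\EE)),\qquad
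\phi(x)=\exp\int_0^{\theta x}\frac{1-e^{-r}}r\,dr,
\]
for $|x|,|y|,|z|\le c_0$.

Take $|x|=c_0/2$ and $|y|=c_0$, and compute the derivatives in $\mathcal I_t$ by Cauchy's formula on $|z|=c_0/4$. This keeps us away from all the poles, and
\[
Z\Big(\frac x\LL,\frac y\LL,\frac z\LL\Big)=\frac\LL{e^{\gamma_0}\lambda}\bigg(\frac{y\,\phi(x)\phi(y)\phi(z)}{(x+y)(y+z)}+O(\EE)\bigg),
\]
with the same formula for the other arguments that occur. In the integral over $t$ we may replace $\tau$ by $T$, with a relative error $O(1/\LL)$ in each term. Put $\psi(x)=e^{-x}\phi(-x)$. Since $\phi(0)=1$ and $\phi'(0)=\theta$, the term $\mathcal I_t(x/\LL,y/\LL)$ contributes $T\LL^2/(2\pi e^{\gamma_0}\lambda)$ times
\[
\frac{\phi(x)\phi(y)}{x+y}\Big(\theta-\frac1y\Big)-\frac{\psi(x)\psi(y)}{x+y}\Big(\theta+\frac1x\Big)+\frac{\phi(x)\psi(y)}{xy}+O(\EE).
\]
The term $\mathcal J_t$ contributes the same factor times $(\phi(x)\phi(y)-\psi(x)\psi(y))/(x+y)+O(\EE)$. The total is $T\LL^2(S(x,y)+O(\EE))/(2\pi e^{\gamma_0}\lambda)$, where
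\[
S(x,y)=(1+2\theta)\frac{\phi(x)\phi(y)-\psi(x)\psi(y)}{x+y}-\frac{(\phi(x)-\psi(x))(\phi(y)-\psi(y))}{xy}
\]
is entire. By Cauchy's formula in $x$ and $y$, it remains to show that the coefficient of $xy$ in $S$ is $Q(\theta)/12$.

Write $\phi=\xi e^\eta$ and $\psi=\xi e^{-\eta}$. Then $\xi(0)=1$, and $\eta(x)=(\frac12+\theta)x+\theta^3x^3/18+\cdots$ is odd. We have
\[
\frac{S(x,y)}{\xi(x)\xi(y)}=2(1+2\theta)\frac{\sinh(\eta(x)+\eta(y))}{x+y}-\frac{4\sinh\eta(x)\sinh\eta(y)}{xy}.
\]
This vanishes when $xy=0$, so it has the same coefficient of $xy$ as $S$. The last term is even in each variable and does not contribute. The coefficient is therefore
\[
2(1+2\theta)\bigg(\frac{(\frac12+\theta)^3}3-\frac{\theta^3}{18}\bigg)=\frac{Q(\theta)}{12}.
\]
This proves \eqref{mean2}.

\section{Proof of Theorem \ref{T1}}

\subsection{Initial setup}

In both (i) and (ii) we have $X\le\LL^3$. Thus $m\ge\LL/(3\log\LL)$ and $\theta+\EE\ll1/\lambda$. By \eqref{length}, $D(s)\ll T^{o(1)}$ for $\Re s\ge0$. Moreover $m_i\le2\LL$ whenever $\mathcal P_i$ is not empty.

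To a zero with $0<\gamma\le T$ we attach the three points $\rho$, $1-\bar\rho$ and $\frac12+i\gamma$. We call the zero \emph{regular} if $|\beta-\frac12|\le1/100$ and $|B_i(s)|\le m_i^{3/4}$ for every $i$ at each of these points. Note that $\sum_{p\le X}p^{-0.98}\ll\LL^{0.06}$. Apply Lemma \ref{mv}(ii) to $B_i^r$ with $r=\lfloor m\rfloor$. It shows that the number of zeros with $|\beta-\frac12|\le1/100$ at which the condition on $B_i$ fails is
\[
\ll T\LL^3\,r!\,\big(C\LL^{0.06}m^{-3/2}\big)^r\ll T\LL^{3-0.43r}\ll T^{0.9}.
\]
Together with \eqref{ingham}, this shows that there are $O(T^{0.99})$ irregular zeros. By Lemma \ref{weights} and H\"older's inequality,
\begin{equation}\label{irreg}
\sum_{\rho\text{ irregular}}\big(1+|\zeta'(\rho)\zeta'(1-\rho)|\big)\ll T^{1-1/2000}\LL^C.
\end{equation}
The same sum over all the zeros is $O(T\LL^C)$.

\subsection{The replacement of $P_X^k$ by $D$}

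At the points attached to a regular zero, Lemma \ref{trunc} gives
\begin{equation}\label{reg}
P_X(s)^k=\exp\big(O(\LL^{3/4})\big),\qquad D(s)=P_X(s)^k\big(1+O(\exp(-\LL^{0.79}))\big).
\end{equation}
For the irregular zeros we use a trivial bound. If $\Re s\ge1-\Theta$ and $X$ is in the range of (i), with $c\le1$, then
\[
|\log P_X(s)|\le\sum_{n\le X}\frac{\Lambda(n)n^{\Theta-1}}{\log n}\ll\frac{X^\Theta}{\log X}\ll\sqrt c\,\LL.
\]
For small $c$ it follows that $|P_X(s)^k|\le T^{1/10000}$ at all the attached points. In the range of (ii) the same bound holds on the critical line.

Recall that $1-\rho$ is the conjugate of $1-\bar\rho$, and that our coefficients are real. By \eqref{irreg} and \eqref{reg}, replacing $P_X^k$ by $D$ changes each of the sums in (i) and (ii) by $O(T/\LL)$; here $k=-1$ in the case of \eqref{new2}. So \eqref{new2} follows from \eqref{mean2}.

\subsection{The evaluation of the mean of $|D|^2$}

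We claim that
\begin{equation}\label{close}
\sum_{0<\gamma\le T}|D(\rho)-D(\tfrac12+i\gamma)|^2\ll N(T)\LL^{-1/3}.
\end{equation}
The irregular zeros contribute $T^{0.99+o(1)}$ at most. By \eqref{ingham} there are $O(T\exp(-\LL^{4/5}))$ zeros with $|\beta-\frac12|>\LL^{-1/5}$, and by \eqref{reg} the regular ones among them contribute $O(T)$. For the remaining zeros, Cauchy's estimate for $D'$ gives
\[
|D(\rho)-D(\tfrac12+i\gamma)|^2\ll\LL^{-2/5}\lambda^4\iint_{|s-1/2-i\gamma|\le1/\lambda}|D(s)|^2\,d\sigma\,dt.
\]
These discs overlap $O(\LL)$ times. Since the coefficients of $D$ are supported on $X$-smooth numbers, $\int_0^{T+1}|D(\sigma+it)|^2dt\ll T\lambda^C$ for $|\sigma-\frac12|\le1/\lambda$. As $\lambda\ll\log\LL$, this proves \eqref{close}.

The symmetry $\rho\mapsto1-\bar\rho$ and \eqref{close} give
\[
\sum_{0<\gamma\le T}\big(|D(\rho)|^2-D(\rho)D(1-\rho)\big)=\frac12\sum_{0<\gamma\le T}|D(\rho)-D(1-\bar\rho)|^2\ll N(T)\LL^{-1/3}.
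\]
With \eqref{mean1} this completes the proof of (i). Part (ii) follows from \eqref{close} and Minkowski's inequality.

\subsection{The optimality of the exponent}

For a fixed zero $\rho$ with $\gamma>0$, the prime number theorem and partial summation give
\[
\log P_X(\rho)=(1+o(1))\frac{X^{1-\rho}}{(1-\rho)\log X}.
\]
Let $k\neq0$, and let $X\to\infty$ through values for which $kX^{-i\gamma}/(1-\rho)$ is real and positive. Then
\begin{equation}\label{single}
\log|P_X(\rho)|^{2k}=(2|k|+o(1))\frac{X^{1-\beta}}{|1-\rho|\log X}.
\end{equation}
If $A>1/\Theta$, the symmetry of the zeros lets us choose $\rho$ with $A(1-\beta)>1$. Define $T$ by $X=\LL^A$. Then the single term $|P_X(\rho)|^{2k}$ exceeds every fixed power of $T$, and \eqref{old1} fails. \qed

\section{Proof of Theorems \ref{T3} and \ref{T4}}\label{S6}

\subsection{Initial setup}

Assume RH, and take $k=-1$ in the case of Theorem \ref{T3}. For $i\ge0$ we call
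\[
B_i(\tfrac12+it),\qquad B_i^*(t)=\sum_{p\in\mathcal P_i}\Big(2-\frac{2\log p}{\ell_i}\Big)p^{-1/2-it},\qquad W_{\ell_i}(t)
\]
the \emph{test sums} of index $i$. Each has the form $\sum_{\log p\le\ell_i}c_pp^{-1/2-it}$ with $|c_p|\le2\ell_i^{-1}\log p$. The \emph{level} of a zero with $\sqrt X<\gamma\le T$ is the least $j\ge0$ such that, for every $i\ge j$, the test sums of index $i$ have modulus at most $m_i^{3/4}$ at $t=\gamma$. Let $\mathcal Z_j$ be the multiset of zeros of level $j$. Write $\Pi_{\ge j}=\prod_{i\ge j}\Pi_i$ and $D_{\ge j}=\prod_{i\ge j}D_i$. By Lemma \ref{trunc},
\begin{equation}\label{level}
D_{\ge j}(\rho)=\Pi_{\ge j}(\rho)^k(1+O(\delta_j))\qquad(\rho\in\mathcal Z_j).
\end{equation}
Our task is to show that the zeros of positive level are negligible. If $j\ge1$ and $\mathcal Z_j$ is not empty, then $\ell_{j-1}\ge\log2$. Hence $2^j\le3\lambda$ and $\ell_{j+1}>1/10$.

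To treat the sharp cutoff at $X$, define for $h\ge1$
\[
R_h(t)=\sum_{\lambda-\ell_h<\log p\le\lambda}\Big(1-\frac{\lambda-\log p}{\ell_h}\Big)p^{-1/2-it}.
\]
For $2^h\le\sqrt X$, Mertens' estimate (if $\ell_h\ge1$) and the Brun--Titchmarsh inequality (if $\ell_h<1$) give
\begin{equation}\label{Rh}
\sum_{\lambda-\ell_h<\log p\le\lambda}\frac1p\ll2^{-h},\qquad\text{and hence}\qquad R_h(t)\ll2^{-h}\sqrt X.
\end{equation}
For $\rho\in\mathcal Z_j$ with $j\ge1$, let $h=h(\rho)$ be the least $h\ge j$ with $|R_h(\gamma)|\le m$, and put
\[
\Delta(\rho)=\frac{hm\log2}\pi.
\]
Since $m$ and $X$ are large, \eqref{Rh} shows that $h$ exists and that $2^h\le\sqrt X$. If $h>j$, then $|R_{h-1}(\gamma)|>m$, and so $2^hm\ll\sqrt X$.

\subsection{The estimates at a single zero}

\begin{lemma}\label{point}
If $\rho\in\mathcal Z_j$ with $j\ge1$, and $\Delta=\Delta(\rho)$, then
\begin{gather}
|\zeta'(\rho)/P_X(\rho)|\le\lambda\exp(\Delta+O(m_j)),\label{pa}\\
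|\zeta'(\rho)/\Pi_{\ge j}(\rho)|\le\lambda\exp(O(m_j)),\label{pb}\\
-\Delta-O(jm_j)\le\log|P_X(\rho)/\Pi_{\ge j}(\rho)|\le\Delta+O(m_j).\label{pc}
\end{gather}
\end{lemma}

\begin{proof}
We use Lemma \ref{hybrid} with the windows $I=[\lambda-\ell_h,\lambda]$ and $I'=[\ell_{j+1},\ell_j]$. The terms involving $E_1$ are $O(1)$, since $\gamma>\sqrt X$. Comparing coefficients, we have
\begin{equation}\label{FF}
\begin{split}
\langle F_v(\gamma)\rangle_I-\log P_X(\rho)&=-R_h(\gamma)+O(1)\ll m_j,\\
\langle F_v(\gamma)\rangle_{I'}-\log\Pi_{\ge j}(\rho)&=B_j^*(\gamma)-B_j(\rho)+O(1)\ll m_j.
\end{split}
\end{equation}
Here cubes and higher powers contribute $O(1)$. So do the squares, since the weights of $p^2$ differ only for $p$ in a bounded number of blocks. For $j\le i\le h$, Lemma \ref{count} gives
\begin{equation}\label{nui}
2^{-i}\nu_{\ell_i}(\gamma)\le m\log2+O\big(2^{-i/4}m^{3/4}+1/\lambda\big).
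\end{equation}
In particular $\nu_{\ell_j}(\gamma)\ll m_j$, so there are $O(m_j)$ ordinates within $1/\ell_j$ of $\gamma$.

We claim that, for $|u|\ge1/\lambda$,
\begin{equation}\label{major}
|C_I(u)|\le\frac{1+2^{1-h}}\pi\sum_{i=j}^h2^{-i}K(\ell_iu)+O\big(K(\ell_ju)+2^{-h}K(\ell_hu)\big).
\end{equation}
If $|u|\le1/\ell_j$, then $C_I(u)\ll1\ll K(\ell_ju)$. If $|u|\ge1/\ell_h$, the second bound in \eqref{C2} gives $C_I(u)\ll2^{-h}K(\ell_hu)$. In between, the first bound in \eqref{C2} gives
\[
|C_I(u)|\le\frac{1+2^{1-h}}{\lambda|u|}+O(K(\ell_ju)),
\]
and we expand $1/(\lambda|u|)$ by \eqref{dyadic}. The terms with $i<j$ contribute $\ll1/(\lambda\ell_ju^2)\ll K(\ell_ju)$. Those with $i>h$ contribute $\ll2^{-h}\ll2^{-h}K(\ell_hu)$. This proves \eqref{major}. Summing it over the zeros, and using \eqref{nui} and $h\ll\lambda$, we get
\begin{equation}\label{far}
\sum_{|\gamma'-\gamma|\ge1/\lambda}|C_I(\gamma-\gamma')|\le\Delta+O(m_j).
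\end{equation}

For \eqref{pa} and \eqref{pb} we may suppose that $\rho$ is simple. Subtract $\log|t-\gamma|$ from both sides in Lemma \ref{hybrid} and let $t\to\gamma$. With the window $I$, the term $\gamma'=\gamma$ leaves $\log\lambda+O(1)$, by \eqref{C1}. Each of the other $O(m_j)$ terms with $|\gamma'-\gamma|<1/\lambda$ is bounded above by a constant. So \eqref{pa} follows from \eqref{FF} and \eqref{far}. With the window $I'$ we have $C_{I'}(u)\le CK(\ell_ju)$ for all $u\ne0$, and the same argument gives \eqref{pb}.

For \eqref{pc}, subtract the formulas for the two windows. The function $C_{I'}-C_I$ extends continuously to $0$, so we may let $t\to\gamma$ whatever the multiplicity of $\rho$. This gives
\[
\log|P_X(\rho)/\Pi_{\ge j}(\rho)|=\sum_{\gamma'}(C_{I'}-C_I)(\gamma-\gamma')+O(m_j).
\]
For $|u|<1/\lambda$ we have $(C_{I'}-C_I)(u)=-j\log2+O(1)$. For $|u|\ge1/\lambda$ we have $-CjK(\ell_ju)\le C_{I'}(u)\le CK(\ell_ju)$. Now \eqref{pc} follows from \eqref{far}.
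\end{proof}

\subsection{The zeros of positive level}

We fix a small $\varepsilon\in(0,1/100)$ such that
\begin{equation}\label{eps}
2^{2|k|h/\pi}\ll(2^hm)^{1-4\varepsilon}\qquad\text{whenever $h\ge1$ and }2^hm\ll\sqrt X.
\end{equation}
This is clearly possible if $|k|<\pi/2$. Otherwise we are in case (c). Put $q=2|k|/\pi\ge1$. It then suffices that $X^{(q-1+4\varepsilon)/2}\ll m^q$, and this holds for small $\varepsilon$ because $m=\LL^{1-o(1)}$ and $A(q-1)<2q$. We may assume that $8\theta^{1/5}\le\varepsilon$. Then $D$ has length at most $T^\varepsilon$, and $\varepsilon m\ge1$.

For a Dirichlet polynomial $G(s)=\sum a(n)n^{-s}$, let $\|G\|_q$ be the $L^q$ norm of the random variable obtained from $G(\frac12+it)$ on replacing the $p^{-it}$ by independent variables, uniform on the unit circle. Thus $\|G\|_2^2=\sum|a(n)|^2/n$. For a sum over primes, $\|G\|_{2r}^{2r}\le r!\,\|G\|_2^{2r}$. Our bounds for the coefficients give
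\[
1\le\|D_i\|_2\le\|D_i\|_4\ll1,\qquad \|D_{\ge j}\|_2^2\ll\lambda^{k^2}.
\]

\begin{lemma}\label{bad}
Let $j\ge1$. If $G$ is the product of any subset of the $D_i$, then
\begin{equation}\label{b1}
\sum_{\rho\in\mathcal Z_j}|G(\rho)|^2\ll N(T)\|G\|_2^2\,m_j^{-m_j/9}.
\end{equation}
If $G=1$ or $G=D_{\ge j}$, then
\begin{equation}\label{b2}
\sum_{\rho\in\mathcal Z_j}|G(\rho)|^2e^{2|k|\Delta(\rho)}\ll N(T)\|G\|_2^2\,m_j^{-\varepsilon m_j/10}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{nui}, an interval of length $1/\LL$ contains the ordinates of $O(m_j)$ members of $\mathcal Z_j$. So these ordinates can be divided into $O(m_j)$ sets, each $1/\LL$-separated. By Lemma \ref{mv}(i),
\begin{equation}\label{sieve}
\sum_{\rho\in\mathcal Z_j}|U(\rho)|^2\ll m_jN(T)\|U\|_2^2
\end{equation}
for every Dirichlet polynomial $U$ of length at most $T$.

Let $V$ be a test sum of index $j-1$, and write $V=\sum_{i\ge j-1}V_i$ with $V_i$ supported on $\mathcal P_i$. Then $\|V_i\|_2\ll2^{j-i}$. Let $\mu$ be the probability measure with density $|G|^2/\|G\|_2^2$. Independence of the blocks and the Cauchy--Schwarz inequality give
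\[
\|V_i\|_{L^{2r}(\mu)}\ll\|V_i\|_{4r}\ll2^{j-i}\sqrt r.
\]
Minkowski's inequality now yields $\|GV^r\|_2^2\le(Cr)^r\|G\|_2^2$. Take $r=\lfloor m_j/4\rfloor$, so that $V^r$ has length at most $T^{1/2}$. At each $\rho\in\mathcal Z_j$ one of the three choices of $V$ exceeds $m_{j-1}^{3/4}$ in modulus. By \eqref{sieve}, the sum in \eqref{b1} is therefore
\[
\ll m_jN(T)\|G\|_2^2\,\big(Cm_j^{-1/2}\big)^r,
\]
which proves \eqref{b1}.

We turn to \eqref{b2}. If $h(\rho)=j$, then $\Delta(\rho)\ll m_j$ and \eqref{b1} suffices. Fix $h>j$ and take $r=\lfloor(1-\varepsilon)m\rfloor\ge(1-2\varepsilon)m$. Then $GR_{h-1}^r$ has length at most $T$. The primes in $R_{h-1}$ exceed $\sqrt X$ and those in $G$ do not, so the two are independent. By \eqref{sieve} and \eqref{Rh},
\begin{align*}
\sum_{\substack{\rho\in\mathcal Z_j\\h(\rho)=h}}|G(\rho)|^2&\ll m_jN(T)\|G\|_2^2\,m^{-2r}(Cr2^{-h})^r\\
&\ll N(T)\|G\|_2^2\,e^{O(m_j)}(2^hm)^{-(1-2\varepsilon)m}.
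\end{align*}
Take the geometric mean of this bound and \eqref{b1}, with weights $1-\varepsilon$ and $\varepsilon$. Then multiply by $e^{2|k|\Delta}=2^{2|k|hm/\pi}$ and use \eqref{eps}. These zeros are seen to contribute
\[
\ll N(T)\|G\|_2^2\,e^{O(m_j)}m_j^{-\varepsilon m_j/9}(2^hm)^{-\varepsilon m}
\]
to \eqref{b2}. Since $\varepsilon m\ge1$, we may sum over $h$.
\end{proof}

\subsection{Completion of the proofs}

On RH the summands in Proposition \ref{means} are $|D(\rho)|^2$ and $|\zeta'(\rho)D(\rho)|^2$. The zeros with $\gamma\le\sqrt X$ contribute $O(T^{1/2})$ to either sum, by trivial estimates. By \eqref{b1} with $G=D$, the zeros of positive level contribute $O(N(T)\lambda^{k^2}e^{-m})$ to the first.

When $k=-1$, \eqref{level} and \eqref{pb} give $|\zeta'(\rho)D(\rho)|\le\lambda e^{O(m_j)}|G(\rho)|$ on $\mathcal Z_j$, where $G=\prod_{i<j}D_i$ and $\|G\|_2\le C^j$. So by \eqref{b1} the zeros of positive level contribute $O(N(T)\lambda^2e^{-m})$ to the second sum.

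Thus Proposition \ref{means} remains true with its sums restricted to $\mathcal Z_0$. By \eqref{level}, the zeros in $\mathcal Z_0$ account for the right-hand sides of \eqref{long2} and \eqref{long1}. It remains to bound the other terms on the left.

From \eqref{pa} and \eqref{b2} with $G=1$ we obtain
\[
\sum_{j\ge1}\sum_{\rho\in\mathcal Z_j}\Big|\frac{\zeta'(\rho)}{P_X(\rho)}\Big|^2\ll N(T)\lambda^2\sum_{j\ge1}e^{O(m_j)}m_j^{-\varepsilon m_j/10}\ll N(T)\frac{\LL^3}\lambda e^{-m}.
\]
This proves Theorem \ref{T3}.

If $k\ge0$, then \eqref{level} and \eqref{pc} give
\[
|P_X(\rho)|^{2k}\le|D_{\ge j}(\rho)|^2\exp\big(2|k|\Delta(\rho)+O(m_j)\big)\qquad(\rho\in\mathcal Z_j).
\]
If $k<0$ there is a further factor $e^{O(jm_j)}$. In this case $\lambda\le\LL^c$, so $2^j\le3\LL^c$ and $m_j\ge\LL^{1-c}$. The further factor is then at most $m_j^{\varepsilon m_j/20}$, provided that $c$ is small. In every case \eqref{b2} gives
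\[
\sum_{j\ge1}\sum_{\rho\in\mathcal Z_j}|P_X(\rho)|^{2k}\ll N(T)\lambda^{k^2}\sum_{j\ge1}e^{O(m_j)}m_j^{-\varepsilon m_j/20}\ll N(T)\lambda^{k^2}e^{-m}.
\]
This proves Theorem \ref{T4}. \qed

\medskip
\noindent{\sc Remark.} A cluster of zeros makes $P_X$ small. In Theorem \ref{T3} this is offset by the smallness of $\zeta'(\rho)$, but in \eqref{long1} with $k<0$ it is not. Indeed, suppose that for some $k<0$ the left-hand side of \eqref{long1} is at most $T^{o(1)}$ whenever $\log X\le\lambda:=\LL/\log\LL$. Let $\rho$ have multiplicity $M$, and take $T=\gamma$ and $\ell=\log\LL$. Lemma \ref{hybrid} with the windows $[\lambda/2,\lambda]$ and $[\ell/2,\ell]$, together with Lemma \ref{count}, gives
\[
-\frac{(1+o(1))\LL}{2|k|}\le\Re\langle F_v(\gamma)\rangle_{[\lambda/2,\lambda]}\le-M\log(\lambda/\ell)+O(\LL/\ell).
\]
Hence $M\le(\frac1{2|k|}+o(1))\log\gamma/\log\log\gamma$. For $k<-1$ this would improve the constant $\frac12$ obtained on RH by Goldston and Gonek \cite{GG}.

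\section{Proof of Theorem \ref{T2}}

Let $X\le\kappa(\LL\log\LL)^2$. Theorem \ref{T3} applies, and so does Theorem \ref{T4}(c) with $A$ close enough to $2$. Since $\theta+\EE\ll1/\lambda$, only the zeros with $0<\gamma\le\sqrt X$ remain to be considered.

For such a zero, subtract the formulas of Lemma \ref{hybrid} for $I=[\lambda-X^{-1/4},\lambda]$ and $I'=[1,2]$. By \eqref{C1} and \eqref{C2} we have $(C_I-C_{I'})(u)\ll X^{1/4}/(1+u^2)$, so the sum over $\gamma'$ is $O(\lambda X^{1/4})$. Trivially $\log P_X(\rho)-\langle F_v(\gamma)\rangle_I\ll X^{1/4}$. Finally, $E_1(z)=z^{-1}e^{-z}(1+O(1/|z|))$ for $|z|\ge1$ and $|\arg z|\le3\pi/4$. Therefore
\[
\big|\log|P_X(\rho)|\big|\le\frac{\sqrt X}{|\rho_1|\lambda}\Big(1+O\Big(\frac1\lambda\Big)\Big)\qquad(0<\gamma\le\sqrt X).
\]
The right-hand side increases with $X$, for large $X$. At $X=\kappa(\LL\log\LL)^2$ we have $\lambda=2\log\LL+2\log\log\LL+O(1)$. Thus
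\[
\log|P_X(\rho)|^{2k}\le\frac{|k|\sqrt\kappa}{|\rho_1|}\,\LL\,\bigg(1-\frac{\log\log\LL+O(1)}{\log\LL}\bigg).
\]

Suppose that $\kappa k^2\le|\rho_1|^2$. Then $|P_X(\rho)|^{2k}\le T\exp(-\LL/\log\LL)$ for large $T$. There are $O(\LL^3)$ zeros with $\gamma\le\sqrt X$, and $|\zeta'(\rho)|^2\ll\LL^3$ at each of them. So they are negligible in \eqref{old1} and, taking $k=-1$, in \eqref{old2}.

Suppose instead that $\kappa k^2>|\rho_1|^2$. Choose $X$ as in \eqref{single} with $\rho=\rho_1$, and define $T$ by $X=\kappa(\LL\log\LL)^2$. Then
\[
|P_X(\rho_1)|^{2k}=T^{|k|\sqrt\kappa/|\rho_1|+o(1)}.
\]
The exponent exceeds $1$, so \eqref{old1} fails. Since $\rho_1$ is a simple zero, the case $k=-1$ shows that \eqref{old2} fails when $\kappa>|\rho_1|^2$. \qed

\end{document}
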